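\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lp}{\mathbb{L}^p}

\begin{document}

\title[Strong and weak averaging without the Poisson equation]
{Strong and weak averaging orders for multiscale SPDEs with $\alpha$-stable noise: a proof without the Poisson equation}
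\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the averaging rates found by Sun and Xie for slow-fast stochastic partial differential equations with cylindrical $\alpha$-stable noise, $\alpha\in(1,2)$: strong order $1-1/\alpha$, and weak order $1-r$ for every $r\in(0,1)$. The proof rests on the pathwise contraction of the fast equation and the symmetry of the noise. It needs no Poisson equation, It\^o formula or Galerkin system. The strong rate is obtained for Lipschitz coefficients and all initial values, and the weak rate with two derivatives instead of three.
\end{abstract}

\maketitle

\section{Introduction}

Models in chemical kinetics and climate science often couple variables that evolve at very different speeds. The averaging principle replaces the slow variables by the solution of a closed equation, in which the fast variables have been integrated against their equilibrium law. It goes back to Bogoliubov and Mitropolsky \cite{BM} for ordinary differential equations and to Khasminskii \cite{K} for diffusions. For stochastic partial differential equations (SPDEs) with Wiener noise, see \cite{Br,C,GSX}.

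We are concerned with the system
\begin{equation}\label{main}
\left\{\begin{aligned}
dX^\ve_t&=[AX^\ve_t+B(X^\ve_t,Y^\ve_t)]\,dt+dL_t, & X^\ve_0&=x,\\
dY^\ve_t&=\ve^{-1}[AY^\ve_t+F(X^\ve_t,Y^\ve_t)]\,dt+\ve^{-1/\alpha}dZ_t, & Y^\ve_0&=y,
\end{aligned}\right.
\end{equation}
in a Hilbert space $H$. Here $A$ is negative and selfadjoint, and $L$, $Z$ are independent cylindrical $\alpha$-stable processes, $1<\alpha<2$. The solution of the averaged equation is denoted by $\bar X$.

Strong averaging for SPDEs with stable noise was proved by Bao, Yin and Yuan \cite{BYY}. In finite dimensions, Sun, Xie and Xie \cite{SXX} obtained the optimal strong order $1-1/\alpha$ and the weak order $1$. For \eqref{main}, Sun and Xie \cite{SX} proved that
\begin{equation}\label{rates}
\sup_{t\le T}\EE|X^\ve_t-\bar X_t|^p\le C\ve^{(1-1/\alpha)p},\qquad
\sup_{t\le T}|\EE\phi(X^\ve_t)-\EE\phi(\bar X_t)|\le C\ve^{1-r}
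\end{equation}
for $1\le p<\alpha$ and $0<r<1$. They pass to a Galerkin system and solve a nonlocal Poisson equation. Two derivatives of its solution are estimated through three derivatives of the coefficients, and It\^o's formula is then applied. Recent work in finite dimensions continues to use the Poisson equation, as in \cite{SW}, or Khasminskii's discretization, which gives a lower order in \cite{LZ}.

Our purpose is to prove both estimates in \eqref{rates} directly. For the strong estimate, we drive the fast equation by $\bar X$ instead of $X^\ve$. Gronwall's inequality absorbs the cost of this change. Since $\bar X$ is independent of $Z$, it can be treated as a deterministic path, and the error splits into a centered part and a bias. The centered part is a Lipschitz function of about $1/\ve$ independent stable inputs of size $\ve$, so it has size $\ve^{1-1/\alpha}$. The bias comes from the displacement of $\bar X$ over a time of order $\ve$. The crude bound $\ve^{1/2}$ suffices for it, because $1/2>1-1/\alpha$. Nothing has to be differentiated.

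For the weak estimate, we use the fact that over a time $h$ the increment of $X^\ve$ equals that of $L$, up to an error of order almost $h$. Each mode of $L$ is symmetric, so its effect on an expectation is a second difference. Adding the modes one at a time gives a total effect of order $h\sum_k\beta_k^\alpha\lambda_k^{\alpha-1}$. This is exactly the series assumed finite in \cite{SX}.

The closest precedent for the first argument is due to Pepin \cite[Section 6]{P1}. For a linear Gaussian system in the plane, he drives the fast equation by a slow process independent of the fast noise, conditions on that process, and applies a martingale representation; see also the decoupling in \cite{P2}. Fast dynamics along a prescribed slow path also appear in \cite{HL,LS}. Kassing and Miwa \cite{KM} point out that a sharp rate requires the martingale errors of different time blocks to be estimated jointly. We do this by the martingale difference method of Yurinskii \cite{Yu}. The second argument combines Khasminskii's freezing on a short interval, Lindeberg's replacement method \cite{Li}, and the telescoping sum used for weak errors of numerical schemes \cite{TT}. No result of \cite{SX} is used. Besides basic facts on real stable laws, the probabilistic tools are the inequalities of Khintchine, L\'evy and Burkholder, each stated where it is needed.

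Section 2 contains the assumptions and the two theorems. Section 3 treats the fast equation along a prescribed path. The strong and weak estimates are proved in Sections 4 and 5. The appendix, which is used throughout, proves the bounds on the noise and on the slow components.

Constants $C$ may vary between lines. They never depend on $\ve$, on initial values, or on prescribed paths. They may depend on $T,p,\theta,r,\phi$, except in Section 3, where they are uniform in time.

\section{Notations and main results}

\subsection{Notations and assumptions}

The Hilbert space $H$ has inner product $\langle\cdot,\cdot\rangle$, norm $|\cdot|$ and an orthonormal basis $(e_k)_{k\ge1}$ with $Ae_k=-\lambda_ke_k$, $0<\lambda_k\uparrow\infty$. Let $H^\kappa$ be the domain of $(-A)^{\kappa/2}$, with norm $\|x\|_\kappa=|(-A)^{\kappa/2}x|$. The same symbols denote the product norms of pairs. For $\kappa\ge0$, $\theta\in(0,1)$ and $0<s\le t$, the spectral representation gives $|e^{tA}x|\le e^{-\lambda_1t}|x|$ and
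\begin{equation}\label{sg}
\|e^{tA}x\|_\kappa\le Ct^{-\kappa/2}e^{-\lambda_1t/2}|x|,\qquad
|e^{tA}x-e^{sA}x|\le\Big(\frac{t-s}{s}\Big)^{\theta}|x|.
\end{equation}

A \emph{path} is a c\`adl\`ag function $w:[0,\infty)\to H$. Points of $H$ are identified with constant paths. We put $|w|_{[0,t]}=\sup_{s\le t}|w_s|$ and $\|w\|_{\kappa,[0,t]}=\sup_{s\le t}\|w_s\|_\kappa$. For a random variable, $\|\xi\|_{\Lp}=(\EE|\xi|^p)^{1/p}$. For $v:H\to H$, we put $\|v\|_{BL}=\sup|v|+\operatorname{Lip}(v)$. The class $C^n_b(H)$ consists of the real functions whose Fr\'echet derivatives of orders $1,\dots,n$ are bounded and continuous.

The noises are
\[
L_t=\sum_k\beta_kL^k_te_k,\qquad Z_t=\sum_k\gamma_kZ^k_te_k,
\]
where $\beta_k,\gamma_k>0$ and all the $L^k,Z^k$ are independent real L\'evy processes with characteristic function $z\mapsto e^{-t|z|^\alpha}$. Their stochastic convolutions are
\[
W_t=\int_0^te^{(t-s)A}dL_s,\qquad U_t=\ve^{-1/\alpha}\int_0^te^{(t-s)A/\ve}dZ_s.
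\]
The first two assumptions below are always in force. The third is needed only for the weak rate.

\begin{assumption}\label{A1}
The maps $B,F:H\times H\to H$ satisfy
\begin{align*}
|B(x,y)-B(x',y')|&\le C(|x-x'|+|y-y'|),\\
|F(x,y)-F(x',y')|&\le C|x-x'|+L_F|y-y'|.
\end{align*}
\end{assumption}

\begin{assumption}\label{A2}
$a:=\lambda_1-L_F>0$, \ $\sum_k\beta_k^\alpha\lambda_k^{\alpha-1}<\infty$ \ and \ $\sum_k\gamma_k^\alpha<\infty$.
\end{assumption}

\begin{assumption}\label{A3}
There is $\kappa\in(0,2)$ such that, for $G\in\{B,F\}$, $x,y,\xi\in H$ and $\xi'\in H^\kappa$, the directional derivatives below exist and
\[
|D_{xx}G(x,y)\cdot(\xi,\xi')|+|D_{xy}G(x,y)\cdot(\xi,\xi')|+|D_{yy}G(x,y)\cdot(\xi,\xi')|\le C|\xi|\,\|\xi'\|_\kappa.
\]
\end{assumption}

\begin{remark}
By Lemma \ref{noise}, $L$, $W$ and $U$ are almost surely paths. All equations are understood in the mild sense and can therefore be solved pathwise by Picard iteration. The solutions are unique and are non-anticipating measurable functions of the noise. They have the Markov property, by uniqueness and independence of increments.
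\end{remark}

\begin{remark}
We use \ref{A3} only through the inequality
\begin{equation}\label{sd}
|G(z+\xi)+G(z-\xi)-2G(z)|\le C|\xi|\,\|\xi\|_\kappa,\qquad z\in H\times H,\quad \xi\in H^\kappa\times H^\kappa.
\end{equation}
To check it, let $\Delta_1,\Delta_2$ be the difference operators with steps $(\xi_1,0)$ and $(0,\xi_2)$, and let $S$ be translation by $(\xi_1,0)$. The expression on the left is $(\Delta_1+S\Delta_2)^2G(z-\xi)$. Expand the square and apply the mean value inequality twice to each term.
\end{remark}

\subsection{Main results}

For fixed $x\in H$, the frozen equation
\begin{equation}\label{frozen}
dY_t=[AY_t+F(x,Y_t)]\,dt+dZ_t
\end{equation}
has a unique invariant probability measure $\mu^x$, and $\bar B(x)=\int_HB(x,y)\mu^x(dy)$ is Lipschitz (Proposition \ref{erg}). The averaged equation is
\begin{equation}\label{avg}
d\bar X_t=[A\bar X_t+\bar B(\bar X_t)]\,dt+dL_t,\qquad \bar X_0=x.
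\end{equation}

\begin{theorem}[\textbf{Strong convergence rate}]\label{strong}
Assume \ref{A1} and \ref{A2}. Let $T>0$ and $1\le p<\alpha$. For all $x,y\in H$ and $\ve\in(0,1]$,
\[
\sup_{t\in[0,T]}\EE|X^\ve_t-\bar X_t|^p\le C_{p,T}(1+|x|^p+|y|^p)\,\ve^{(1-1/\alpha)p}.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.4]{SX}, where \ref{A2} is also a standing assumption. That theorem requires derivative bounds up to order three and $x\in H^\eta$ for some $\eta\in(0,1)$. Its factor $1+\|x\|_\eta^{(1+\delta)p}+|y|^{(1+\delta)p}$ dominates ours up to a constant.
\end{remark}

\begin{theorem}[\textbf{Weak convergence rate}]\label{weak}
Assume \ref{A1}--\ref{A3} and that $B$ is bounded. Let $T>0$, $r\in(0,1)$ and $\phi\in C^2_b(H)$. For all $x,y\in H$ and $\ve>0$,
\[
\sup_{t\in[0,T]}|\EE\phi(X^\ve_t)-\EE\phi(\bar X_t)|\le C_{r,T,\phi}(1+|x|+|y|)\,\ve^{1-r}.
\]
\end{theorem}

\begin{remark}
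This contains \cite[Theorem 2.6]{SX}. In addition to our hypotheses, that theorem assumes $\phi\in C^3_b(H)$ and bounds on third derivatives of $B$ and $F$. Its factor is $1+|x|^{1+\delta}+|y|^{1+\delta}$.
\end{remark}

\section{The fast equation along a prescribed path}

Given paths $w,\omega$ and a point $y$, let $\cY(w,y,\omega)$ be the solution of the deterministic equation
\begin{equation}\label{fast}
Y_t=e^{tA/\ve}y+\frac1\ve\int_0^te^{(t-s)A/\ve}F(w_s,Y_s)\,ds+\omega_t.
\end{equation}
We write $Y^{w,y}=\cY(w,y,U)$, so that $Y^\ve=Y^{X^\ve,y}$. For a deterministic path $w$, the \emph{mean drift} is
\[
b_t(w,y)=\EE B(w_t,Y^{w,y}_t).
\]
For $f\ge0$ put
\[
\cK f(t)=\frac1\ve\int_0^te^{-a(t-s)/\ve}f(s)\,ds.
\]
The kernel has total mass $1/a$, so
\begin{equation}\label{K}
\cK f(t)\le\frac1a\sup_{s\le t}f(s),\qquad \int_0^t\cK f(s)\,ds\le\frac1a\int_0^tf(s)\,ds.
\end{equation}

\subsection{Contraction and the frozen equation}

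\begin{lemma}\label{gron}
Let $d,q,f\ge0$ be locally bounded and measurable, and let $c\ge0$. If
\[
d(t)\le q(t)+ce^{-\lambda_1t/\ve}+\frac1\ve\int_0^te^{-\lambda_1(t-s)/\ve}\big(L_Fd(s)+f(s)\big)ds
\]
for all $t$, then $d(t)\le q(t)+ce^{-at/\ve}+\cK(L_Fq+f)(t)$. In particular, $Y=\cY(w,y,\omega)$ and $Y'=\cY(w',y',\omega')$ satisfy
\begin{align}
|Y_t-Y'_t|&\le e^{-at/\ve}|y-y'|+|\omega_t-\omega'_t|+C\cK\big(|w-w'|+|\omega-\omega'|\big)(t),\label{contr}\\
|Y_t|&\le|y|+|\omega_t|+C\cK\big(1+|w|+|\omega|\big)(t).\label{size}
\end{align}
\end{lemma}

\begin{proof}
Write the hypothesis as $d\le q+I$. Then $I(0)=c$ and, almost everywhere,
\[
\ve I'=-\lambda_1I+L_Fd+f\le-aI+L_Fq+f.
\]
Integration proves the first claim. By \ref{A1}, it applies to $d=|Y-Y'|$ and to $d=|Y|$.
\end{proof}

\begin{proposition}\label{erg}
Equation \eqref{frozen} has a unique invariant probability measure $\mu^x$, the map $\bar B$ is well defined and Lipschitz, and
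\begin{align}
|b_t(w,y)-b_t(w',y)|&\le C|w_t-w'_t|+C\cK(|w-w'|)(t)\le C|w-w'|_{[0,t]},\label{blip}\\
|b_t(x,y)-\bar B(x)|&\le Ce^{-at/\ve}(1+|x|+|y|).\label{bmix}
\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{blip} follows from \eqref{contr} and \eqref{K}. By scaling, $(Y^{x,y}_{\ve t})_{t\ge0}$ has the law of the solution of \eqref{frozen} started at $y$. By \eqref{size} and \eqref{mom}, $\EE|Y^{x,y}_t|\le C(1+|x|+|y|)$. Thus the frozen semigroup acts on the probability measures with finite first moment, a complete space for the $1$-Wasserstein distance. By \eqref{contr} it contracts this distance by the factor $e^{-at}$.

These commuting contractions have a common fixed point $\mu^x$, and the law of $Y^{x,y}_t$ converges to it for every $y$. Hence there is no other invariant probability measure, and $\int|z|\mu^x(dz)\le C(1+|x|)$. Invariance gives $\bar B(x)=\int b_t(x,z)\mu^x(dz)$, so \eqref{bmix} follows from \eqref{contr}. Finally, take constant paths in \eqref{blip} and let $t\to\infty$ to see that $\bar B$ is Lipschitz.
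\end{proof}

\subsection{The regularity of the mean drift}

For a triple $z=(z^+,z^0,z^-)$ write $\delta^2z=z^++z^--2z^0$, and let $G(z)$ be the triple of images. If $\xi=z^+-z^0$, then $z^-=z^0-\xi+\delta^2z$. Therefore every map $G$ satisfies
\begin{equation}\label{chain}
|\delta^2G(z)|\le|G(z^0+\xi)+G(z^0-\xi)-2G(z^0)|+|G(z^0-\xi+\delta^2z)-G(z^0-\xi)|.
\end{equation}

\begin{proposition}\label{second}
Assume \ref{A3}. For all paths $w,\ell$, all $x,y\in H$ and $\xi\in H^\kappa$,
\begin{align}
|b_t(w+\ell,y)+b_t(w-\ell,y)-2b_t(w,y)|&\le C|\ell|_{[0,t]}\|\ell\|_{\kappa,[0,t]},\label{bsd}\\
|\bar B(x+\xi)+\bar B(x-\xi)-2\bar B(x)|&\le C|\xi|\,\|\xi\|_\kappa.\label{Bsd}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $Q=|\ell|_{[0,t]}\|\ell\|_{\kappa,[0,t]}$ is finite. Put $Y^\pm=Y^{w\pm\ell,y}$ and $Y^0=Y^{w,y}$, and let $z^\pm=(w\pm\ell,Y^\pm)$, $z^0=(w,Y^0)$. Let $s\le t$. By \eqref{contr}, $|z^+_s-z^0_s|\le C|\ell|_{[0,t]}$. The initial value and the noise cancel in $Y^+-Y^0$. Hence \eqref{sg} and $\kappa<2$ give
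\[
\|Y^+_s-Y^0_s\|_\kappa\le C|\ell|_{[0,t]}\int_0^\infty\tau^{-\kappa/2}e^{-\lambda_1\tau/2}d\tau\le C\|\ell\|_{\kappa,[0,t]}.
\]
Since $\delta^2z_s=(0,\delta^2Y_s)$, inequalities \eqref{chain} and \eqref{sd} yield
\[
|\delta^2F(z_s)|\le CQ+L_F|\delta^2Y_s|,\qquad |\delta^2B(z_s)|\le CQ+C|\delta^2Y_s|.
\]
Now $\delta^2Y_s=\ve^{-1}\int_0^se^{(s-\sigma)A/\ve}\delta^2F(z_\sigma)\,d\sigma$, so Lemma \ref{gron} gives $|\delta^2Y_t|\le CQ$. Thus $|\delta^2B(z_t)|\le CQ$, and taking expectations proves \eqref{bsd}. For \eqref{Bsd}, take constant paths, let $t\to\infty$ and use \eqref{bmix}.
\end{proof}

\section{Strong convergence order}

We first bound the fluctuation along a deterministic path. The exponent $1-1/\alpha$ comes from this step.

\begin{lemma}\label{fluct}
Let $1<p<\alpha$, $\ve\le1$ and $t\le T$. For every deterministic path $w$ and every $y\in H$,
\[
\Big\|\int_0^te^{(t-s)A}\big[B(w_s,Y^{w,y}_s)-b_s(w,y)\big]ds\Big\|_{\Lp}\le C\ve^{1-1/\alpha}.
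\]
\end{lemma}

\begin{proof}
The integral equals $\Gamma(U)-\EE\Gamma(U)$, where
\[
\Gamma(\omega)=\int_0^te^{(t-s)A}B\big(w_s,\cY_s(w,y,\omega)\big)ds.
\]
By \eqref{contr} and \eqref{K}, $|\Gamma(\omega)-\Gamma(\omega')|\le C\int_0^t|\omega_s-\omega'_s|\,ds$.

Let $N=\lceil T/\ve\rceil$. On $[0,T]$ we have $U=U^1+\dots+U^N$, where the processes
\[
U^j_s=\ve^{-1/\alpha}\int_0^s1_{((j-1)\ve,\,j\ve]}(\sigma)\,e^{(s-\sigma)A/\ve}dZ_\sigma
\]
are independent. Put
\[
\zeta_j=\int_0^\infty|U^j_s|\,ds=\ve\int_0^\infty|U^j_{(j-1+\tau)\ve}|\,d\tau.
\]
For fixed $\tau$, the coordinates $\langle U^j_{(j-1+\tau)\ve},e_k\rangle$, indexed by $(j,k)$, are independent symmetric stable variables. Their scales are
\[
\gamma_k\Big(\int_0^{1\wedge\tau}e^{-\alpha\lambda_k(\tau-\sigma)}d\sigma\Big)^{1/\alpha}\le\gamma_ke^{-\lambda_1(\tau-1)}.
\]
Minkowski's inequality and \eqref{khin} therefore give
\begin{equation}\label{zeta}
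\Big\|\Big(\sum_{j\le N}\zeta_j^2\Big)^{1/2}\Big\|_{\Lp}
\le C\ve\Big(N\sum_k\gamma_k^\alpha\Big)^{1/\alpha}\int_0^\infty e^{-\lambda_1(\tau-1)}d\tau\le C\ve^{1-1/\alpha}.
\end{equation}

Let $\EE_j$ be the conditional expectation given $U^1,\dots,U^j$, with $\EE_0=\EE$. Then $\Gamma(U)-\EE\Gamma(U)$ is the sum of the martingale differences $D_j=(\EE_j-\EE_{j-1})\Gamma(U)$. Since $\Gamma(U-U^j)$ is a function of $(U^i)_{i\ne j}$,
\[
|D_j|=\big|(\EE_j-\EE_{j-1})[\Gamma(U)-\Gamma(U-U^j)]\big|\le C(\zeta_j+\EE\zeta_j).
\]
Burkholder's inequality in Hilbert space \cite{Bu} states that $\|\sum_jD_j\|_{\Lp}\le C_p\|(\sum_j|D_j|^2)^{1/2}\|_{\Lp}$ for $1<p<\infty$. By Jensen's inequality, $(\sum_j(\EE\zeta_j)^2)^{1/2}\le\EE(\sum_j\zeta_j^2)^{1/2}$. The lemma now follows from \eqref{zeta}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{strong}}]
By Jensen's inequality we may assume $p>1$.

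\smallskip
\textbf{Step 1.} We drive the fast equation by $\bar X$. Put $\hat Y=Y^{\bar X,y}$ and
\[
R_t=\int_0^te^{(t-s)A}\big[B(\bar X_s,\hat Y_s)-\bar B(\bar X_s)\big]ds.
\]
Subtracting the two slow equations gives
\[
X^\ve_t-\bar X_t=R_t+\int_0^te^{(t-s)A}\big[B(X^\ve_s,Y^\ve_s)-B(\bar X_s,\hat Y_s)\big]ds.
\]
By \eqref{contr} and \eqref{K}, $\int_0^t|Y^\ve_s-\hat Y_s|\,ds\le C\int_0^t|X^\ve_s-\bar X_s|\,ds$. Hence
\[
|X^\ve_t-\bar X_t|\le|R_t|+C\int_0^t|X^\ve_s-\bar X_s|\,ds.
\]
We apply Gronwall's inequality pathwise and then take norms:
\begin{equation}\label{red}
\sup_{t\le T}\|X^\ve_t-\bar X_t\|_{\Lp}\le C\sup_{t\le T}\|R_t\|_{\Lp}.
\end{equation}

\smallskip
\textbf{Step 2.} We estimate $R_t$. The process $\bar X$ is a function of $L$, so it is independent of $U$. Lemma \ref{fluct} thus applies conditionally on $\bar X$, and its constant does not depend on the path. It follows that
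\begin{equation}\label{split}
\|R_t\|_{\Lp}\le C\ve^{1-1/\alpha}+\int_0^T\|b_s(\bar X,y)-\bar B(\bar X_s)\|_{\Lp}\,ds,
\end{equation}
where $b_s(\bar X,y)$ is the deterministic map $b_s(\cdot,y)$ evaluated at $\bar X$. For fixed $s$, compare $\bar X$ with the constant path $\bar X_s$ by \eqref{blip}, and then use \eqref{bmix}. Together with \eqref{V1} and \eqref{V3}, this bounds the integrand in \eqref{split} by
\[
C(1+|x|+|y|)\Big[e^{-as/\ve}+\frac1\ve\int_0^se^{-a(s-\sigma)/\ve}\Big(\frac{s-\sigma}{\sigma}\Big)^{1/2}d\sigma\Big].
\]
The integral of the bracket over $s\in[0,T]$ is at most
\[
\frac\ve a+\ve^{1/2}\int_0^T\sigma^{-1/2}d\sigma\int_0^\infty\tau^{1/2}e^{-a\tau}d\tau\le C\ve^{1/2}\le C\ve^{1-1/\alpha}.
\]
The theorem follows from \eqref{red} and \eqref{split}.
\end{proof}

\section{Weak convergence order}

In this section \ref{A3} holds and $B$ is bounded. Then
\[
g(x,y)=B(x,y)-\bar B(x)
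\]
is bounded and Lipschitz. We show that $g(X^\ve_t,Y^\ve_t)$ is almost orthogonal to bounded Lipschitz functions of $X^\ve_t$. We begin with the case in which the slow motion consists of noise alone.

\begin{lemma}\label{sym}
If $\|v\|_{BL}\le1$, then for all $h>0$ and $x,y\in H$,
\[
\big|\EE\big\langle v(x+L_h),\,g(x+L_h,Y^{x+L,y}_h)\big\rangle\big|\le Ch+Ce^{-ah/\ve}(1+|x|+|y|).
\]
\end{lemma}

\begin{proof}
For a path $\ell$ put $m(\ell)=b_h(x+\ell,y)-\bar B(x+\ell_h)$. The map $m$ is bounded. By Propositions \ref{erg} and \ref{second}, it is Lipschitz for $|\cdot|_{[0,h]}$ and
\begin{equation}\label{msd}
|m(w+\ell)+m(w-\ell)-2m(w)|\le C|\ell|_{[0,h]}\big(1\wedge\|\ell\|_{\kappa,[0,h]}\big).
\end{equation}
As $L$ and $U$ are independent, the expectation in the lemma is $\EE\langle v(x+L_h),m(L)\rangle$. This equals
\[
\EE\langle v(x+L_h),m(0)\rangle+\EE\langle v(x+L_h)-v(x),m(L)-m(0)\rangle+\langle v(x),\EE m(L)-m(0)\rangle.
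\]
Call these terms $J_1,J_2,J_3$. By \eqref{bmix}, $|J_1|\le Ce^{-ah/\ve}(1+|x|+|y|)$.

Let $M_k=\sup_{s\le h}|L^k_s|$ and $\psi(z)=z\wedge z^2$. Both factors in $J_2$ are bounded by $C(1\wedge|L|_{[0,h]})$. Since $1\wedge z^2\le\psi(z)$ for $z\ge0$, estimate \eqref{levy} gives
\[
|J_2|\le C\,\EE\Big[1\wedge\sum_k\beta_k^2M_k^2\Big]\le C\sum_k\EE\psi(\beta_kM_k)\le Ch\sum_k\beta_k^\alpha\le Ch.
\]

For $J_3$ we add one mode at a time. Let $\ell^k=\beta_kL^ke_k$ and $S^k=\ell^1+\dots+\ell^k$, with $S^0=0$. The path $\ell^k$ is symmetric and independent of $S^{k-1}$. Hence
\[
\EE m(S^k)-\EE m(S^{k-1})=\tfrac12\EE\big[m(S^{k-1}+\ell^k)+m(S^{k-1}-\ell^k)-2m(S^{k-1})\big].
\]
We have $\|e_k\|_\kappa=\lambda_k^{\kappa/2}\le C\lambda_k$. By \eqref{msd} and \eqref{levy}, the right side has norm at most
\[
C\,\EE\big[\beta_kM_k(1\wedge\lambda_k\beta_kM_k)\big]=C\lambda_k^{-1}\EE\psi(\lambda_k\beta_kM_k)\le Ch\beta_k^\alpha\lambda_k^{\alpha-1}.
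\]
By Lemma \ref{noise} and bounded convergence, $\EE m(S^k)\to\EE m(L)$. Summing over $k$ and using \ref{A2}, we obtain $|J_3|\le Ch$.
\end{proof}

\begin{proposition}\label{orth}
Let $\theta\in(0,1)$, $\ve\le1$ and $0<t\le T$. Then
\[
\big|\EE\langle v(X^\ve_t),g(X^\ve_t,Y^\ve_t)\rangle\big|\le C\|v\|_{BL}(1+|x|+|y|)\,\ve^{\theta^2}t^{-\theta}.
\]
\end{proposition}

\begin{proof}
Assume $\|v\|_{BL}\le1$ and put $h=\ve^\theta$, so that $\ve^{\theta^2}t^{-\theta}=(h/t)^\theta$. If $t\le2h$, the claim holds because $g$ is bounded. Otherwise let $s=t-h\ge t/2$ and
\[
\tilde L_\tau=L_{s+\tau}-L_s,\qquad \tilde U_\tau=U_{s+\tau}-e^{\tau A/\ve}U_s.
\]
The pair $(\tilde L,\tilde U)$ has the law of $(L,U)$ and is independent of $(X^\ve_s,Y^\ve_s)$. Define
\[
\tilde X=X^\ve_s+\tilde L,\qquad \tilde Y=\cY(\tilde X,Y^\ve_s,\tilde U).
\]
Since $Y^\ve_{s+\cdot}=\cY(X^\ve_{s+\cdot},Y^\ve_s,\tilde U)$, taking expectations in \eqref{contr} and using \eqref{V2} gives
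\[
\EE|X^\ve_t-\tilde X_h|+\EE|Y^\ve_t-\tilde Y_h|\le C\sup_{\tau\le h}\EE|X^\ve_{s+\tau}-\tilde X_\tau|\le C(1+|x|)(h/t)^\theta.
\]
The function $\langle v,g\rangle$ is Lipschitz, because both factors are bounded and Lipschitz. We may therefore replace $(X^\ve_t,Y^\ve_t)$ by $(\tilde X_h,\tilde Y_h)$.

By \eqref{V1}, \eqref{size} and \eqref{mom}, $\EE|X^\ve_s|+\EE|Y^\ve_s|\le C(1+|x|+|y|)$. Lemma \ref{sym}, applied conditionally on $(X^\ve_s,Y^\ve_s)$, thus yields
\[
\big|\EE\langle v(\tilde X_h),g(\tilde X_h,\tilde Y_h)\rangle\big|\le C(1+|x|+|y|)\big(h+e^{-ah/\ve}\big).
\]
Finally $h/\ve=\ve^{\theta-1}$, so $h+e^{-ah/\ve}\le Ch^\theta\le C(h/t)^\theta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{weak}}]
Since $|X^\ve_t-\bar X_t|\le2T\sup|B|$, we may assume $\ve\le1$. Write $\bar X_t(z)$ for the solution of \eqref{avg} started at $z$, and put $u_t(z)=\EE\phi(\bar X_t(z))$.

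\smallskip
\textbf{Step 1.} We show that $u_t$ is differentiable and
\begin{equation}\label{Du}
\sup_{t\le T}\|Du_t\|_{BL}\le C.
\end{equation}
Let $\bar X^\pm=\bar X(z\pm\xi)$ and $\bar X^0=\bar X(z)$. The noise cancels in differences. Gronwall's inequality, followed by \eqref{sg}, gives
\[
|\bar X^+_t-\bar X^0_t|\le C|\xi|,\qquad \|\bar X^+_t-\bar X^0_t\|_\kappa\le Ct^{-\kappa/2}|\xi|.
\]
In particular $\operatorname{Lip}(u_t)\le C$. By \eqref{chain} and \eqref{Bsd},
\[
|\delta^2\bar X_t|\le\int_0^t|\delta^2\bar B(\bar X_s)|\,ds\le C\int_0^t\big(s^{-\kappa/2}|\xi|^2+|\delta^2\bar X_s|\big)ds.
\]
Hence $|\delta^2\bar X_t|\le C|\xi|^2$. Applying \eqref{chain} to $\phi$ and taking expectations, we get
\[
|u_t(z+\xi)+u_t(z-\xi)-2u_t(z)|\le C|\xi|^2.
\]
Lemma \ref{C11} now gives \eqref{Du}.

\smallskip
\textbf{Step 2.} We telescope. Fix $t\in(0,T]$ and $n\ge1$, and put $\tau=t/n$, $t_j=j\tau$. Let $\Xi^j$ solve the averaged equation on $[t_j,t_{j+1}]$, with noise $L$ and $\Xi^j_{t_j}=X^\ve_{t_j}$. By independence of increments, $\EE u_{t-t_j}(X^\ve_{t_j})=\EE u_{t-t_{j+1}}(\Xi^j_{t_{j+1}})$. Therefore
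\begin{equation}\label{tel}
\EE\phi(X^\ve_t)-\EE\phi(\bar X_t)=\sum_{j=0}^{n-1}\EE\big[u_{t-t_{j+1}}(X^\ve_{t_{j+1}})-u_{t-t_{j+1}}(\Xi^j_{t_{j+1}})\big].
\end{equation}
The drifts are bounded, so $|X^\ve_s-\Xi^j_s|\le C\tau$ on $[t_j,t_{j+1}]$. As $\bar B$ is Lipschitz,
\[
X^\ve_{t_{j+1}}-\Xi^j_{t_{j+1}}=\int_{t_j}^{t_{j+1}}e^{(t_{j+1}-s)A}g(X^\ve_s,Y^\ve_s)\,ds+O(\tau^2),
\]
with a deterministic constant in the remainder.

For $s\in(t_j,t_{j+1}]$ put $\bar s=t_{j+1}$ and $v_s=e^{(\bar s-s)A}Du_{t-\bar s}$. By \eqref{Du}, $\|v_s\|_{BL}\le C$, and a first order expansion of each term of \eqref{tel} at $X^\ve_{t_{j+1}}$ has remainder $O(\tau^2)$. Thus
\[
\EE\phi(X^\ve_t)-\EE\phi(\bar X_t)=\int_0^t\EE\langle v_s(X^\ve_{\bar s}),g(X^\ve_s,Y^\ve_s)\rangle\,ds+O(\tau).
\]
By \eqref{V3}, replacing $X^\ve_{\bar s}$ by $X^\ve_s$ changes the integrand by at most $C(1+|x|)(\tau/s)^{1/2}$. Proposition \ref{orth} with $\theta=\sqrt{1-r}$ then gives
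\[
|\EE\phi(X^\ve_t)-\EE\phi(\bar X_t)|\le C(1+|x|+|y|)\big(\ve^{1-r}+\tau^{1/2}\big).
\]
It remains to let $n\to\infty$.
\end{proof}

\section{Appendix}

We prove here the bounds on the noise (Lemmas \ref{stable} and \ref{noise}), the bounds on the slow components (Lemma \ref{slow}), and a criterion for a Lipschitz gradient (Lemma \ref{C11}).

A real random variable is \emph{symmetric stable with scale $c$} if it has the law of $cL^1_1$. We recall from \cite{ST} that $\PP(|L^1_1|>z)\le Cz^{-\alpha}$, and that for deterministic $f$ the integral $\int f\,dL^1$ is symmetric stable with scale $(\int|f|^\alpha)^{1/\alpha}$. The first inequality below is standard, and we follow its proof in \cite{PZ}. For the inequalities of Khintchine and L\'evy, see \cite{LT}.

\begin{lemma}\label{stable}
Let $(\vartheta_i)$ be countably many independent symmetric stable variables with scales $c_i$, and let $1\le p<\alpha$. Then
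\begin{equation}\label{khin}
\Big\|\Big(\sum_i\vartheta_i^2\Big)^{1/2}\Big\|_{\Lp}\le C_p\Big(\sum_ic_i^\alpha\Big)^{1/\alpha}.
\end{equation}
Moreover, with $M_k=\sup_{s\le h}|L^k_s|$ and $\psi(z)=z\wedge z^2$,
\begin{equation}\label{levy}
\EE\psi(cM_k)\le Cc^\alpha h\qquad\text{for all }c,h>0.
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence it suffices to prove \eqref{khin} for finite sums. Let $\rho_i$ be independent uniform signs, independent of $(\vartheta_i)$. Khintchine's inequality says that $(\sum z_i^2)^{p/2}\le C_p\EE|\sum\rho_iz_i|^p$ for real $z_i$. Apply it conditionally with $z_i=\vartheta_i$, and note that $\sum\rho_i\vartheta_i$ is symmetric stable with scale $(\sum c_i^\alpha)^{1/\alpha}$.

L\'evy's maximal inequality gives $\PP(cM_k>z)\le2\PP(c|L^k_h|>z)\le Cc^\alpha hz^{-\alpha}$. Hence
\[
\EE\psi(cM_k)\le Cc^\alpha h\Big(\int_0^12z^{1-\alpha}dz+\int_1^\infty z^{-\alpha}dz\Big),
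\]
and both integrals are finite because $1<\alpha<2$.
\end{proof}

\begin{lemma}\label{noise}
Almost surely, the expansions of $L$, $W$ and $U$ in the basis $(e_k)$ converge in $H$ locally uniformly in time. For $1\le p<\alpha$ and all $t\ge0$, $\ve>0$,
\begin{equation}\label{mom}
\|L_t\|_{\Lp}\le C_pt^{1/\alpha},\qquad \|W_t\|_{\Lp}+\|AW_t\|_{\Lp}+\|U_t\|_{\Lp}\le C_p.
\end{equation}
\end{lemma}

\begin{proof}
Assumption \ref{A2} implies $\sum\beta_k^\alpha<\infty$. By \eqref{levy}, for each $h$ the series $\sum\psi(\beta_kM_k)$ converges almost surely, and so does $\sum\beta_k^2M_k^2$. This gives the uniform convergence for $L$ on $[0,h]$. Integration by parts shows that $\sup_{t\le h}|\langle W_t,e_k\rangle|\le2\beta_kM_k$, which gives it for $W$. The same argument applies to $U$, since $\sum\gamma_k^\alpha<\infty$.

The $k$-th coordinates of $L_t$, $AW_t$ and $U_t$ have scales at most $\beta_kt^{1/\alpha}$, $\beta_k\lambda_k^{1-1/\alpha}$ and $\gamma_k\lambda_k^{-1/\alpha}$, respectively. Thus \eqref{mom} follows from \eqref{khin}, \ref{A2} and $|W_t|\le\lambda_1^{-1}|AW_t|$.
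\end{proof}

\begin{lemma}\label{slow}
Let $V=\bar X$, or let $B$ be bounded and $V=X^\ve$. For $1\le p<\alpha$, $\theta\in(0,1)$ and $0<s\le t\le T$,
\begin{align}
\|V_t\|_{\Lp}&\le C(1+|x|),\label{V1}\\
\|V_t-V_s-(L_t-L_s)\|_{\Lp}&\le C(1+|x|)\Big(\frac{t-s}{s}\Big)^{\theta},\label{V2}\\
\|V_t-V_s\|_{\Lp}&\le C(1+|x|)\Big(\frac{t-s}{s}\Big)^{1/2}.\label{V3}
\end{align}
\end{lemma}

\begin{proof}
In both cases $V_t=e^{tA}x+\int_0^te^{(t-\sigma)A}f_\sigma\,d\sigma+W_t$ with $|f_\sigma|\le C(1+|V_\sigma|)$. Gronwall's inequality, applied pathwise, and \eqref{mom} give \eqref{V1}. Consequently $\|f_\sigma\|_{\Lp}\le C(1+|x|)$.

The identity $W_t=L_t+\int_0^tAW_\sigma\,d\sigma$ holds in each coordinate, and the integral converges in $H$ by \eqref{mom}. Hence $V_t-V_s-(L_t-L_s)$ equals
\[
(e^{tA}-e^{sA})x+\int_0^s\big(e^{(t-\sigma)A}-e^{(s-\sigma)A}\big)f_\sigma\,d\sigma+\int_s^t\big(e^{(t-\sigma)A}f_\sigma+AW_\sigma\big)d\sigma.
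\]
By \eqref{sg} and \eqref{mom}, its norm in $\Lp$ is at most
\[
C(1+|x|)\Big[\Big(\frac{t-s}{s}\Big)^{\theta}+\int_0^s\Big(\frac{t-s}{s-\sigma}\Big)^{\theta}d\sigma+(t-s)\Big].
\]
This proves \eqref{V2}. For \eqref{V3}, take $\theta=1/2$ and use $\|L_t-L_s\|_{\Lp}\le C(t-s)^{1/\alpha}$ with $1/\alpha>1/2$.
\end{proof}

The last lemma is classical; see \cite{LL}. We include its proof.

\begin{lemma}\label{C11}
Let $u:H\to\RR$ be continuous, with $|u(z+\xi)+u(z-\xi)-2u(z)|\le2c|\xi|^2$ for all $z,\xi\in H$. Then $u$ is Fr\'echet differentiable and $\operatorname{Lip}(Du)\le6c$.
\end{lemma}

\begin{proof}
The functions $c|\cdot|^2\pm u$ are continuous and midpoint convex. They are therefore convex and have subgradients everywhere. So for each $z$ there are $q_1,q_2\in H$ with
\[
\langle q_1,\xi\rangle-c|\xi|^2\le u(z+\xi)-u(z)\le\langle q_2,\xi\rangle+c|\xi|^2\qquad\text{for all }\xi.
\]
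Letting $\xi\to0$ shows that $q_1=q_2=Du(z)$. The remainder $\rho(z,\xi)=u(z+\xi)-u(z)-\langle Du(z),\xi\rangle$ thus satisfies $|\rho(z,\xi)|\le c|\xi|^2$. For $|\xi'|=|\xi|$,
\[
\langle Du(z+\xi)-Du(z),\xi'\rangle=\rho(z,\xi+\xi')-\rho(z,\xi)-\rho(z+\xi,\xi')\le6c|\xi|^2.\qedhere
\]
\end{proof}

\end{document}
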